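# Electrical networks and perfect dissections of the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissections of a square into rectangles of equal area correspond to fixed-energy harmonic functions on planar networks with two boundary nodes. We determine the number fields that such dissections generate. We first cut a square into 42 pairwise noncongruent rectangles with equal areas and integer sides, which solves the perfect Mondrian problem. We then show that every totally real number field is generated by a dissection of the unit square into noncongruent rectangles of equal area. This answers a realization question of Abrams and Kenyon.

## 1. Introduction

A *dissection* of a rectangle is a tiling of it by finitely many rectangles, called *tiles*, of which there are at least two. A dissection is *perfect* if its tiles have equal area and no two are congruent.

Brooks, Smith, Stone and Tutte [2] identified dissections with planar electrical networks having two boundary nodes. Heights of tiles are voltage drops, widths are currents, and areas are energies. An equal-area dissection is therefore a fixed-energy harmonic function in the sense of Abrams and Kenyon [1]. By a theorem of Lutz [10], it is also a critical point of the master function of a Dirichlet arrangement. It follows that the side lengths of an equal-area dissection of the unit square generate a totally real number field. We show that every such field occurs, even for perfect dissections.

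The first case is $\mathbb Q$. Descartes [6] found a perfect dissection with seven tiles, but its sides are irrational (see also [5]). The *perfect Mondrian problem* asks whether some square can be cut into noncongruent rectangles with equal areas and integer sides. The earlier results known to us are negative: families of side lengths are excluded in [4, 11], and all side lengths up to 1000 in [9]. Lutz [10, Appendix A] found rational fixed-energy harmonic functions on wheels, but these are symmetric, so their tiles repeat.

**Theorem 1.1.** *For every $n\ge 42$, the unit square has a perfect dissection into $n$ tiles with rational sides. The square of side*
$$2^{10}\cdot 3^2\cdot 5^2\cdot 7^3\cdot 11^2\cdot 19=181{,}683{,}532{,}800$$
*has a perfect dissection into 42 tiles with integer sides.*

The dissection with 42 tiles is explicit and can be checked by hand. It is also an ingredient in the general result.

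**Theorem 1.2.** *A field $K\subset\mathbb R$ is generated by the side lengths of a perfect dissection of the unit square if and only if $K$ is a totally real number field.*

Abrams and Kenyon [1, Theorem 6] realized every totally real number field by a fixed-energy harmonic function, using rational energies and a number of boundary nodes that grows with the degree. They asked whether two boundary nodes suffice, and proved this for quadratic fields. Theorem 1.2 shows that two suffice, with a planar graph and all energies equal to 1. Write $\mathbb Q^{\rm tr}$ for the field of totally real numbers.

**Corollary 1.3.** *Let $K\subset \mathbb R$ be a totally real number field. There is a planar graph with two boundary nodes, with values $0$ and $1$, whose master function with all weights $1$ has a critical point generating $K$. Consequently $\operatorname{Gal}(\mathbb Q^{\rm tr}/\mathbb Q)$ acts faithfully on the set of bounded chambers of the Dirichlet arrangements of all such graphs.*

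In [1, Theorem 6] the other fixed-energy harmonic functions on the network generate fields isomorphic to $K$. We make no claim about the other critical points. For further work on the Galois action, see [8].

Section 2 recalls the correspondence between dissections and networks. Section 3 proves Theorem 1.1. Section 4 realizes every totally real field by a dissection with rational areas. Section 5 makes these dissections perfect and proves Theorem 1.2 and Corollary 1.3. The appendix contains a positivity lemma for Laurent polynomials.

## 2. Dissections and networks

### 2.1. Fixed-energy harmonic functions

Let $G=(V,E)$ be a finite connected graph with two boundary nodes, and fix *energies* $\varepsilon\in(0,\infty)^E$. A function $h:V\to\mathbb R$ is *$\varepsilon$-harmonic* if it takes different values at the two ends of each edge and
$$\sum_{w\sim v}\frac{\varepsilon_{vw}}{h(v)-h(w)}=0 \tag{2.1}$$
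at every non-boundary vertex $v$. The summand is the *current* from $v$ to $w$.

Fix the boundary values. The hyperplanes $x_v=x_w$ for $vw\in E$ then form the *Dirichlet arrangement* of $G$. The equations (2.1) define the critical points of its *master function* $\sum\varepsilon_{vw}\log(x_v-x_w)$; see [10].

**Proposition 2.1** ([2]; see also [1, §1]).

(i) *Given a dissection, form the graph whose vertices are the maximal horizontal segments and whose edges are the tiles. It is planar. Taking the top and bottom as boundary nodes and the areas as energies, the vertical coordinate is $\varepsilon$-harmonic.*

(ii) *Conversely, let $G$ be a plane graph with both boundary nodes on one face, and let $h$ be $\varepsilon$-harmonic. There is a dissection with one tile of height $|h(v)-h(w)|$ and area $\varepsilon_{vw}$ for each edge $vw$. Its total height is the difference of the boundary values.*

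**Proposition 2.2** ([1, Theorems 1–3 and Corollary 5], [10, 14]). *Suppose that the energies and the boundary values are rational. Then every $\varepsilon$-harmonic function takes values in $\mathbb Q^{\rm tr}$, and the Galois group permutes these functions. Each bounded chamber of the Dirichlet arrangement contains exactly one of them, and there are no others.*

### 2.2. Raising and widening

Call an equal-area dissection *irredundant* if its tiles have pairwise different heights. This property survives rescaling or interchanging the axes. An irredundant dissection of the unit square into $n$ tiles is perfect if and only if no two tiles have heights with product $1/n$.

Fix the tile area. The *size* of a rectangle is its area divided by the tile area. A rectangle of size $s$ and height $h$ can be enlarged to size $s+1$ in two ways.

- To *raise* it, add a tile along the top. The tile has height $h/s$, and the new height is $h(s+1)/s$.
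- To *widen* it, add a tile along a vertical side. The tile has height $h$.

Enlarging a perfect dissection by such strips is a standard device; see [5].

**Lemma 2.3.** *Suppose that an irredundant dissection has no tile of full width. Raising and widening it alternately, beginning with a raise, gives irredundant dissections. The same holds with the axes interchanged, and every irredundant dissection satisfies one of the two hypotheses.*

*Proof.* Each new tile spans the current rectangle in a direction in which no earlier tile does. It is therefore longer in that direction than all earlier tiles. A tile of full width and a tile of full height would overlap, which gives the last claim. ∎

## 3. A perfect dissection with rational sides

This section proves Theorem 1.1. We write $v_p$ for the $p$-adic valuation.

### 3.1. Two L-shapes

An *L-shape* is the union of two adjacent rectangles of different heights standing on a common base line. These rectangles are its *columns*. Its *notch* is the rectangle that completes it to its bounding box.

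Given a tiled L-shape, we may raise either column or widen it on its outer side. This is possible even if some tiles cross the line between the columns. The construction rests on two L-shapes whose columns have integer sizes but are crossed by tiles.

| $L_1$: six tiles of area 4620 | $L_2$: seven tiles of area 3960 |
|---|---|
| $[0,140]\times[0,33]$ | $[0,90]\times[0,44]$ |
| $[140,200]\times[0,77]$ | $[90,130]\times[0,99]$ |
| $[35,140]\times[33,77]$ | $[18,90]\times[44,99]$ |
| $[0,35]\times[33,165]$ | $[0,18]\times[44,264]$ |
| $[35,200]\times[77,105]$ | $[18,42]\times[99,264]$ |
| $[35,112]\times[105,165]$ | $[42,130]\times[99,144]$ |
| | $[42,75]\times[144,264]$ |

The columns of $L_1$ are $[0,112]\times[0,165]$ and $[112,200]\times[0,105]$, of sizes 4 and 2. The columns of $L_2$ are $[0,75]\times[0,264]$ and $[75,130]\times[0,144]$, of sizes 5 and 2.

**Lemma 3.1.** *There is an L-shape whose columns both have size 4 and have heights $165$ and $315/2$, tiled by eight tiles of equal area with heights*
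$$28,\ 33,\ 44,\ 60,\ 77,\ 132,\ 105/2,\ 315/2. \tag{3.1}$$

*Proof.* Raise the right column of $L_1$, and then widen it. ∎

**Lemma 3.2.** *There is an L-shape tiled by fifteen tiles of equal area whose notch has size 4. If the notch has height $4608$, then the L-shape has height $\frac{11}4\cdot4608$, and the set of tile heights is*
$$S=\{1344,1540,1575,1584,1680,1848,1925,3465,4200,5040,5775,6720,7700,8064,11088\}.$$

*Proof.* Raise, widen and raise the left column of $L_2$. The new tiles have heights $264/5$, $1584/5$ and $1584/35$. The column now has size 8 and height $12672/35$.

Widen, raise, widen, raise and widen the right column. The new tiles have heights $144$, $48$, $192$, $192/5$ and $1152/5$. The column now has size 7 and height $1152/5=8064/35$.

The two heights are in the ratio $11:7$. So the notch has size $7\cdot\frac47=4$ and height $4608/35$. Multiply all heights by 35. ∎

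**Remark 3.3.** Both $L_1$ and $L_2$ come from one identity. Let $0<c<a$ and $b=2ac/(a+c)$. The 4-cycle with voltages $0,c,b,a$ and unit energies draws the same current at each vertex as its two diagonals with energy 2. For $L_1$ we have $(c,b,a)=(77,105,165)$, and for $L_2$ we have $(c,b,a)=(99,144,264)$. In both cases the identity replaces a tile of double area by tiles of unit area, at the price of a second column.

### 3.2. Closing the rectangle

**Proposition 3.4.** *There is an irredundant dissection into 42 tiles of a rectangle of height $9075/19$. Every tile height has the form $2^a3^b5^c7^d11^e19^f$, where*
$$-10\le a\le2,\quad -1\le b\le 2,\quad 0\le c\le3,\quad 0\le d,e\le 2,\quad -1\le f\le0. \tag{3.2}$$

*Proof.* Start with the L-shape of Lemma 3.1. For each column, take a copy of the L-shape of Lemma 3.2. Reflect it and rescale its axes so that its notch coincides with the column and it covers the top and the outer side of the column. The two copies lie on opposite sides of the line between the columns, so they do not overlap. Both the notch and the column have size 4, so all tiles have the same area.

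The columns now have size 19 and heights $1815/4$ and $3465/8$. The thirty new tiles have heights
$$\frac{55\,t}{1536}\quad\text{and}\quad\frac{35\,t}{1024},\qquad t\in S. \tag{3.3}$$

Raise the left column once. Raise, widen and raise the right column. The four new tiles have heights
$$\frac{1815}{76},\qquad \frac{3465}{152},\qquad \frac{17325}{38},\qquad \frac{825}{38}. \tag{3.4}$$
The columns have sizes 20 and 22, and their heights agree:
$$\frac{1815}{4}\cdot\frac{20}{19}=\frac{9075}{19}=\frac{3465}{8}\cdot\frac{20}{19}\cdot\frac{22}{21}.$$
We have therefore dissected a rectangle into 42 tiles.

The heights (3.4) are distinct, and they are the only ones with 19 in the denominator. The heights (3.1) are distinct and have $v_2\ge-1$. The heights (3.3) have $v_2\le-2$, because $v_2(t)\le7$ for $t\in S$.

It remains to compare the two families in (3.3). A coincidence between them would give $t,t'\in S$ with $21t'=22t$. Every element of $S$ has $v_7=1$ except $1584$, which has $v_7=0$. Hence $t'=1584$ and $t=1512$, which is not in $S$.

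The bounds (3.2) can be read off from (3.1), (3.3) and (3.4). ∎

*Proof of Theorem 1.1.* Rescale the dissection of Proposition 3.4 to the unit square, and call it $D_{42}$. A tile of height $h$ becomes a tile of height $19h/9075$ and width $3025/(266h)$. By (3.2), all these sides become integers after multiplication by $2^{10}3^25^27^311^2\cdot19$.

Let $C$ be the set of tile heights of $D_{42}$. No element of $C$ has 7 in its denominator. Hence no product of two heights equals $1/42$, and $D_{42}$ is perfect. For the same reason $1/42\notin C$, so no tile has full width.

For $n>42$, raise $D_{42}$ at even sizes and widen it at odd sizes until it has $n$ tiles. Rescale the result to the unit square and call it $D_n$. It is irredundant by Lemma 2.3. Put
$$\pi_n(s)=\prod_{\substack{s\le j<n\\ j\text{ even}}}\frac{j}{j+1}.$$
The tile heights of $D_n$ are
$$c\,\pi_n(42)\ \ (c\in C),\qquad \pi_n(s)/s\ \ (s\text{ even}),\qquad \pi_n(s)\ \ (s\text{ odd}), \tag{3.5}$$
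where $42\le s<n$. Call the tiles of the first kind *old* and the others *new*.

Suppose that two tiles have heights with product $1/n$. Every new tile has $v_2\ge0$. If $n$ is odd, then every new tile except the last has $v_2>0$. Comparing with $v_2(1/n)$ shows that the two tiles are not both new.

If $n\ge53$, then $v_2(\pi_n(42))\ge11$. So the old tiles have $v_2>0$, and the same comparison gives a contradiction.

If $43\le n\le52$, then all heights have $v_{43}\le0$ and the old ones have $v_{43}=-1$. This forces $n=43$. But every height in $D_{43}$ has $v_{43}=-1$, so the product has valuation $-2$, a contradiction. Hence $D_n$ is perfect. ∎

## 4. Planar networks with a prescribed field

In this section we drop the requirement that the areas be equal.

**Theorem 4.1.** *Every totally real number field $K\subset\mathbb R$ is generated by the side lengths of a dissection of the unit square into tiles of rational area.*

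The case $K=\mathbb Q$ is trivial, so assume that $d=[K:\mathbb Q]\ge2$. We place the vertices of a network on parallel lines and choose the voltages first. The equations (2.1) are then linear in the energies. The voltages are chosen so that edges may cross at no cost, and the main task is to find a positive solution.

We do this by ruling out dual solutions. The same pairing of positive stresses with expansive motions, and the same subdivision of edges at crossings, are familiar in rigidity theory; see [3].

### 4.1. Walls

Embed $K$ densely in $K\otimes\mathbb R=\mathbb R^d$ by its real embeddings. Functions of vectors are applied coordinatewise. Real numbers are identified with multiples of $\mathbf 1=(1,\dots,1)$, and $\langle\cdot,\cdot\rangle$ is the standard inner product.

An element $z\in K$ generates $K$ if and only if its coordinates are distinct. For such $z$ we use two facts.

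(a) Any $d$ of the vectors $(z-k)^{-1}$ with $k\in\mathbb Q$ are linearly independent. This follows from Cauchy's determinant.

(b) If an open interval $I$ contains the coordinates of $z$, then finitely many of the vectors $(z-k)^{-1}$ with $k\in I\cap\mathbb Q$ positively span $\mathbb R^d$. Indeed, their directions accumulate at both directions of every coordinate axis.

Choose a generator $a$ close to $0$ in $\mathbb R^d$, and define $b\in K$ by
$$\frac1{b-2}+\sum_{k=2}^{d+1}\frac1{a-k}=-\frac12-\sum_{k=2}^{d+1}\frac1k. \tag{4.1}$$
Then $b=\phi(a)$ for a rational function $\phi$ with $\phi(0)=0$ and $\phi'(0)\ne0$. If $a$ is small enough, then $b$ is a generator, and all coordinates of $a$ and $b$ lie in $(-1,1)$.

For each $\sigma=1,\dots,d$, choose a generator $u^\sigma$ whose $\sigma$th coordinate exceeds 1 and whose other coordinates have absolute value less than $1/(2d)$.

Let $N=4d+8$. Put $z_i=0$ for even $i$ with $0\le i\le N$, and put
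$$(z_1,z_3,\dots,z_{N-1})=(a,\ b,\ -a,\ -b,\ u^1,\ -u^1,\ \dots,\ u^d,\ -u^d).$$
*Wall* $l$ is the set of points $(l,y)$ with $y\in\mathbb Q$. The point $(l,y)$ is given the voltage $y+z_l$.

A *type* is a triple $\tau=(j,i,k)$ with $j$ odd, $i=j\pm1$ and $k\in\mathbb Q$. The edge of type $\tau$ at position $y$ joins $(j,y)$ to $(i,y+k)$. Its voltage drop is $z_j-k$, and we denote its energy by $\varepsilon_\tau(y)$.

We want the currents to cancel on the odd walls and to have rational sums on the even walls. Over $\mathbb R$ these conditions read
$$\sum_{i,k}\frac{\varepsilon_{jik}(y)}{z_j-k}=0\quad(j\text{ odd}),\qquad\quad \sum_{j,k}\frac{\varepsilon_{jik}(y-k)}{z_j-k}\in\mathbb R\mathbf 1\quad(i\text{ even}), \tag{4.2}$$
for all $y\in\mathbb Q$.

### 4.2. Positive energies

**Proposition 4.2.** *The system (4.2) has a nonzero, finitely supported solution in nonnegative rational numbers.*

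We pass to the generating functions $F_\tau=\sum_y\varepsilon_\tau(y)e^{\theta y}$. The system becomes
$$\sum_{i,k}\frac{F_{jik}}{z_j-k}=0\quad(j\text{ odd}),\qquad\quad \sum_{j,k}\frac{e^{\theta k}F_{jik}}{z_j-k}\in\mathbb R\mathbf 1\quad(i\text{ even}). \tag{4.3}$$
Let $P$ be the space of tuples $m=(m_0,\dots,m_N)$ of vectors in $\mathbb R^d$ such that $m_i\perp\mathbf1$ for even $i$. For fixed $\theta$, the row space of (4.3) consists of the vectors $X(\theta,m)$ with $m\in P$, where
$$X_{jik}(\theta,m)=\bigl\langle m_j-e^{\theta k}m_i,\ (z_j-k)^{-1}\bigr\rangle .$$

**Lemma 4.3.** *There are a finite set $T_0$ of types and a number $\Theta>0$ with the following property. If $|\theta|\ge\Theta$ and $X_\tau(\theta,m)\ge0$ for all $\tau\in T_0$, then $m=0$.*

*Proof.* For each pair $(j,i)$, put into $T_0$ a finite set of types $(j,i,k)$ as in (b). For $j\le7$ we can take all these $k$ in $(-1,1)$. The corresponding inequalities show that $m_i=0$ if and only if $m_j=0$. It therefore suffices to show that one $m_l$ vanishes.

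Add to $T_0$ the types $(3,2,2)$ and $(1,2,k)$ for $k=2,\dots,d+1$. The $d+1$ associated vectors $v=(z_j-k)^{-1}$ span $\mathbb R^d$ by (a). Their sum lies in $\mathbb R\mathbf1$ by (4.1). Since $m_2\perp\mathbf1$, the largest of the numbers $\langle m_2,v\rangle$ is at least a positive constant times $\|m_2\|$.

Let $\theta>0$. The inequalities $e^{\theta k}\langle m_2,v\rangle\le\langle m_j,v\rangle$ for these types give
$$\|m_2\|\le A e^{-2\theta}\max(\|m_1\|,\|m_3\|),$$
where $A$ does not depend on $\theta$ or $m$. The inequalities for the positively spanning sets with $|k|<1$ give
$$\max(\|m_1\|,\|m_3\|)\le A'e^{\theta}\|m_2\|,$$
with another such constant $A'$. Hence $m_2=0$ when $\theta$ is large.

The number $X_{jik}$ is unchanged if $z_j$, $k$, $\theta$ and $m$ are all negated. So for large negative $\theta$ the same argument applies to walls $5,6,7$, once we add the types $(7,6,-2)$ and $(5,6,-k)$ for $k=2,\dots,d+1$. ∎

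The rank of (4.3) drops at $\theta=0$. To treat this value together with the others, we change coordinates. Let $q=(w,q_1,\dots,q_N)\in P$, and put $q_0=0$. For $\theta\neq0$, the substitution
$$m_l=\theta^{-2}e^{\theta z_l}w+q_l\qquad(0\le l\le N)$$
is a linear automorphism of $P$. Since $w\perp\mathbf 1$, it turns $X_{jik}(\theta,m)$ into
$$Y_{jik}(\theta,q)=\bigl\langle q_j-e^{\theta k}q_i,\ (z_j-k)^{-1}\bigr\rangle+e^{\theta k}\bigl\langle w,\ \psi_\theta(z_j-k)\bigr\rangle,$$
where
$$\psi_\theta(x)=\frac{e^{\theta x}-1-\theta x}{\theta^2x}=\sum_{r\ge0}\frac{\theta^rx^{r+1}}{(r+2)!}.$$
The power series defines $Y$ continuously for all real $\theta$, including $0$.

**Lemma 4.4.** *Let $\theta\in\mathbb R$. If $Y_\tau(\theta,q)\ge0$ for every type $\tau$, then $q=0$.*

*Proof.* As a function of a real variable $k$, the number $Y_{jik}$ has at most simple poles, at the distinct coordinates of $z_j$. It is nonnegative on $\mathbb Q$, so its residues vanish. Thus $q_j=e^{\theta z_j}q_i$ for each pair $(j,i)$. As $q_0=0$, all the $q_l$ vanish. Taking $k=0$ now gives
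$$\langle w,\psi_\theta(z_j)\rangle\ge0\qquad\text{for all odd } j. \tag{4.4}$$

Suppose that $w\ne0$ and $\theta\ge0$. Scale $w$ so that its least coordinate is $w_\sigma=-1$. Since $w\perp\mathbf1$, the absolute values of its coordinates sum to at most $2d$.

The series $\psi_\theta$ has nonnegative coefficients and no constant term. So $|\psi_\theta(x)|\le|x|\psi_\theta(1)$ for $|x|\le1$, and $\psi_\theta(x)>\psi_\theta(1)$ for $x>1$. Hence
$$\langle w,\psi_\theta(u^\sigma)\rangle<-\psi_\theta(1)+2d\cdot\frac{\psi_\theta(1)}{2d}=0,$$
contradicting (4.4).

For $\theta<0$, use the identity $\psi_\theta(-x)=-\psi_{-\theta}(x)$. The same argument then applies to $-w$ and the walls with $z_j=-u^\sigma$. ∎

*Proof of Proposition 4.2.* By Lemma 4.4, the open sets $\{Y_\tau<0\}$ cover the product of $[-\Theta,\Theta]$ with the unit sphere of $P$. Choose a finite subcover, and let $T$ consist of its types together with $T_0$.

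For every real $\theta$, the linear map $Y(\theta,\cdot):P\to\mathbb R^T$ sends no nonzero vector into the nonnegative orthant. Its image $R_\theta$ therefore has dimension $\dim P$ and contains no nonzero nonnegative vector. For $\theta\ne0$, the space $R_\theta$ is the row space of (4.3) restricted to the types in $T$.

Let $D$ be a common denominator of the numbers $k$ occurring in $T$, and put $t=e^{\theta/D}$. Then (4.3) is a linear system over $\mathbb R[t^{\pm1}]$. Let $\mathcal M\subset\mathbb R[t^{\pm1}]^T$ be its module of solutions.

The ring is a principal ideal domain and the quotient by $\mathcal M$ is torsion-free. So $\mathcal M$ is a direct summand, of rank $|T|-\dim P$. Its values at any $t>0$ therefore form a space of that dimension. These values are orthogonal to $R_\theta$, by (4.3) if $\theta\neq0$ and by continuity if $\theta=0$. Hence they form exactly $R_\theta^\perp$.

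We use Stiemke's theorem [13], which holds over any ordered field: if a subspace contains no nonzero nonnegative vector, then its orthogonal complement contains a strictly positive vector. Over $\mathbb R$, it shows that for each $t>0$ some element of $\mathcal M$ is strictly positive at $t$.

Next order the field $\mathbb R(t)$ by signs at large $t$. A nonzero nonnegative vector in the row space over this field would specialize to one in $R_\theta$ for large $\theta$, which is impossible. So there is a strictly positive solution over $\mathbb R(t)$. Multiplying by the square of a common denominator gives an element of $\mathcal M$ that is strictly positive for all large $t$. In the same way, some element is strictly positive for all small $t>0$.

Lemma A.1 now gives a nonzero element of $\mathcal M$ with nonnegative coefficients. These coefficients form a finitely supported nonnegative real solution of (4.2). In a $\mathbb Q$-basis of $K$ containing 1, the system (4.2) has rational coefficients. So it has a nonnegative rational solution with the same support. ∎

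### 4.3. Planarity

*Proof of Theorem 4.1.* Take the solution from Proposition 4.2, and draw its edges of positive energy as straight segments in $\mathbb R^2$. Let $z(x)$ be the piecewise linear function with $z(l)=z_l$. Give each rational point $(x,y)$ with $0\le x\le N$ the voltage
$$h(x,y)=y+z(x)\in K\subset\mathbb R.$$
This function is affine along each segment.

The segments cross at rational points. Make each crossing a vertex. If a piece is a fraction $\lambda$ of a segment of energy $\varepsilon$, give it the rational energy $\lambda\varepsilon$. Its voltage drop is also multiplied by $\lambda$, so its current is unchanged. Thus (2.1) holds at every crossing. By (4.2) it holds on the odd walls, and each vertex of an even wall receives a rational net current.

Add a boundary node above the picture and another below it. Give them voltages $B$ and $-B$, for a large integer $B$. For each even wall, let $v_1,\dots,v_p$ be its vertices from top to bottom, and let $r_1,\dots,r_p$ be the currents they receive. Add a path from the upper node through $v_1,\dots,v_p$ to the lower node, with successive downward currents
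$$I,\quad I+r_1,\quad\dots,\quad I+r_1+\dots+r_p.$$
For a large integer $I$ these currents are positive. The voltage drops along the path are positive and rational, so the new edges have positive rational energies.

Now (2.1) holds at every non-boundary vertex. The graph is plane, and both boundary nodes lie on its outer face. It is connected, since (2.1) would fail at a vertex of largest voltage in a component without boundary nodes.

Proposition 2.1(ii) gives a dissection with rational areas of a rectangle of height $2B$. The width of this rectangle is rational, because its area is. Rescale it to the unit square. All side lengths lie in $K$, and some tile height is a nonzero rational multiple of a generator $z_j-k$. ∎

## 5. Removing congruent tiles

We now combine Theorems 1.1 and 4.1.

**Lemma 5.1.** *Suppose that the unit square is dissected into blocks of rational area, with pairwise different areas, pairwise different heights and pairwise different widths. Let $M$ be an integer such that $M\alpha$ is an integer for each block area $\alpha$. Replace each block of area $\alpha$ by a rescaled copy of $D_{M\alpha}$. If $M$ is large enough, the result is an irredundant dissection.*

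*Proof.* All tiles have area $1/M$, and tiles in the same block have different heights. Consider two blocks with heights $H,H'$ and areas $\alpha>\alpha'$. Put $n=M\alpha$ and $n'=M\alpha'$.

Suppose that the two blocks contain tiles of equal height for infinitely many $M$. By (3.5), for each of these $M$ we have
$$H\gamma\,\pi_n(s)=H'\gamma'\,\pi_{n'}(s'). \tag{5.1}$$
Here either $\gamma\in\{1,1/s\}$, or $s=42$ and $\gamma\in C$, and likewise for $\gamma'$. In particular, $H/H'$ is a fixed rational number.

Let $p$ be a prime with $\max(s,n',n/2)<p\le n$. Then $v_p(\pi_n(s))=-1$. For large $M$, the numbers $\gamma$, $\gamma'$, $\pi_{n'}(s')$ and $H/H'$ are all $p$-adic units. This contradicts (5.1), so there is no such prime. Since $n'/n$ is a constant less than 1, the prime number theorem gives $s/n\to1$.

It follows that
$$v_2(\pi_n(s))\le n-s+\log_2n=o(M).$$
Also $v_2(\gamma)$ and $v_2(\gamma')$ are $O(\log M)$, while $v_2(\pi_{n'}(s'))\ge(n'-s'-1)/2$. So (5.1) gives $s'/n'\to1$.

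As $s/n\le\pi_n(s)\le1$, both products in (5.1) tend to 1. Thus $H\gamma/(H'\gamma')\to1$, where $\gamma\in\{1,1/s\}$ and $\gamma'\in\{1,1/s'\}$. Pass to a subsequence on which these two choices are fixed.

- If $\gamma=\gamma'=1$, then $H=H'$.
- If $\gamma=1/s$ and $\gamma'=1/s'$, then $H/\alpha=H'/\alpha'$, so the two widths agree.
- In the other two cases the ratio tends to $0$ or $\infty$.

Each case is a contradiction. ∎

*Proof of Theorem 1.2.* The side lengths of a perfect dissection of the unit square generate a totally real number field by Propositions 2.1(i) and 2.2.

Conversely, take the dissection of Theorem 4.1. Replace each tile by a rescaled copy of the pinwheel
$$[0,x_2]\times[0,y_1],\quad [x_2,1]\times[0,y_2],\quad [x_1,1]\times[y_2,1],\quad [0,x_1]\times[y_1,1],\quad [x_1,x_2]\times[y_1,y_2].$$
Here $0<x_1<x_2<1$ and $0<y_1<y_2<1$, and the parameters are chosen independently for different tiles. The heights of the resulting blocks are pairwise different polynomials in the parameters, and so are the widths and the areas. A generic rational choice therefore satisfies the hypotheses of Lemma 5.1. We obtain an irredundant dissection $D$ of the unit square into $M$ tiles whose side lengths generate $K$.

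It remains to exclude tiles that are congruent by a rotation. Choose a prime $p>M$ such that the norm from $K$ to $\mathbb Q$ of every side length in $D$ is a $p$-adic unit. Use Lemma 2.3 to enlarge $D$ to an irredundant dissection with $p$ tiles, and rescale it to the unit square. Its side lengths still generate $K$.

After interchanging the axes if necessary, we may assume that the last step was a widening. Every tile height then has the form $\rho$ or $\rho h$. Here $h$ is a side length in $D$, and $\rho$ is a product of positive integers less than $p$ and their inverses. So the norm of every height is a $p$-adic unit, and no two heights have product $1/p$. The dissection is perfect. ∎

*Proof of Corollary 1.3.* Take a perfect dissection generating $K$. After interchanging the axes if necessary, no tile has full height. Its graph has no multiple edges, since the tile heights differ, and its two boundary nodes are not adjacent.

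By Proposition 2.1(i), the vertical coordinates form a critical point of the master function with equal weights. These coordinates generate $K$. Multiplying all weights by a constant does not change the critical points, so we may take the weights to be 1.

A nontrivial element of $\operatorname{Gal}(\mathbb Q^{\rm tr}/\mathbb Q)$ moves an element of some totally real number field. It therefore moves the corresponding critical point. By Proposition 2.2 it moves the bounded chamber containing that point. ∎

We do not know whether the number 42 in Theorem 1.1 can be lowered.

**Question 5.2.** What is the least number of tiles in a perfect dissection of a square with integer sides? What is the least side length of such a square?

## Appendix A. Positive vectors of Laurent polynomials

The following lemma is the one-variable case of the local-to-global principle of Einsiedler, Mouat and Tuncel [7]. We include a proof. A real vector is called *positive* if all its entries are positive.

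**Lemma A.1.** *Let $T$ be a finite set, and let $\mathcal M$ be a submodule of $\mathbb R[t^{\pm1}]^T$. Suppose that for each $t>0$ some element of $\mathcal M$ is positive at $t$. Suppose also that some element is positive for all large $t$, and some element is positive for all small $t>0$. Then $\mathcal M$ has an element whose entries are nonzero and have nonnegative coefficients.*

*Proof.* By compactness there are numbers $0=t_0<t_1<\dots<t_r<t_{r+1}=\infty$, with $r\geq1$, and elements $F_0,\dots,F_r\in\mathcal M$ such that $F_i$ is positive on $I_i=[t_i,t_{i+1}]\cap(0,\infty)$. For a positive integer $\nu$, put
$$g_i=\prod_{s=1}^i\frac t{t_s},\qquad F=\sum_{i=0}^r g_i^{\,\nu}F_i\in\mathcal M.$$

Fix $l\ne i$, and let $Z$ be the set of $t\in I_i$ at which $F_l$ is not positive. The set $Z$ is closed in $(0,\infty)$ and disjoint from $I_l$. We have $g_l/g_i<1$ on $I_i\setminus I_l$, and $g_l/g_i=O(\min(t,t^{-1}))$ on $I_i$. So $g_l/g_i$ is bounded on $Z$ by a constant less than 1.

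On $I_i$, the ratio of an entry of $F_l$ to the corresponding entry of $F_i$ is bounded in absolute value by a constant times a power of $\max(t,t^{-1})$. For large $\nu$ it follows that
$$g_l^{\,\nu}F_l>-\frac1r\,g_i^{\,\nu}F_i\qquad\text{entrywise on } I_i.$$
Summing over $l\ne i$ shows that $F$ is positive on each $I_i$, and hence on $(0,\infty)$.

By Pólya's theorem [12], a real Laurent polynomial that is positive on $(0,\infty)$ has nonnegative coefficients after multiplication by any sufficiently large power of $1+t$. Apply this to the entries of $F$. ∎
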